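\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Families Of Elliptic Curves With The Same Mod 16 Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the twist $X_E(16)$ of the modular curve $X(16)$, and the surface parametrising pairs of directly $16$-congruent elliptic curves. The surface is of general type, but we find non-modular curves of genus $0$ and $1$ on it. They give infinitely many pairs of geometrically non-isogenous elliptic curves with isomorphic $16$-torsion over each of $\Q(\sqrt{-1})$, $\Q(\sqrt2)$ and $\Q(\sqrt{-2})$, and over a positive proportion of all quadratic fields. Such infinite families were previously known up to level $14$. Over $\Q$ we obtain infinitely many pairs whose mod $16$ representations agree up to a fixed quadratic character, and infinitely many quadruples of $8$-congruent curves.
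\end{abstract}

\section{Introduction And Notation}

Two elliptic curves $E,F$ over a field $K$ of characteristic $0$ are \emph{$n$-congruent} if there is an isomorphism of Galois modules $\phi:E[n]\to F[n]$. The congruence has \emph{power} $r$ if it raises the Weil pairing to the $r$-th power, and it is \emph{direct} if $r=1$. In this paper \emph{non-isogenous} always means non-isogenous over $\bar K$, and pairs or quadruples of curves are counted by their $j$-invariants.

Chen [C] computed the curves $X_E^r(8)$ parametrising the $8$-congruences of power $r$ with a given curve $E$. He deduced that there are infinitely many non-isogenous $8$-congruent pairs over $\Q$, and he found two triples. Infinite families of pairs are now known for every $n\le14$; see Fisher [F2], [F3] and Frengley [Fr2], [Fr3], and the summary in [Fr4, \S1]. At higher level there are isolated examples, such as those for $n=17$ in [F4]. There are also infinite families, one of them with $n=16$, in which $F$ is a quadratic twist of $E$ [Fr1]. We know of no earlier infinite family of non-isogenous pairs with $n\ge15$ over any fixed number field.

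Let $Z_{16,1}$ be the surface parametrising directly $16$-congruent pairs. Kani and Schanz [KS] showed that it is of general type. Frengley [Fr4] showed that its quotient by the involution exchanging $E$ and $F$ is rational over $\C$, and conjectured that it is rational over $\Q$. As he notes, this would give infinitely many pairs over quadratic fields which vary with the pair. We prove this case of his conjecture, and we construct infinite families for which the quadratic field is fixed.

We use the following notation. For $n\ge3$, the non-cuspidal points of $X_E(n)$ classify pairs $(F,\phi)$ with $\phi:E[n]\to F[n]$ an isomorphism respecting the Weil pairing. We write $E:y^2=f(x)$, where $f$ is a monic cubic with roots $\theta_1,\theta_2,\theta_3$ and discriminant $D$. Let $L=K[x]/(f)=K[\theta]$ and let $N:L\to K$ be the norm. For $z\in L$, let $z_j$ be its image under $\theta\mapsto\theta_j$. An equation in $L$ stands for the three equations obtained from the coefficients of $1,\theta,\theta^2$. Put
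$$q(t)=(t-\theta)^2-f'(\theta).$$
Let $E_t$ be the curve $y^2=\prod_j(x-\theta_j')$, where
$$3\theta'_j=(\theta_j-\theta_k)q_l(t)^2+(\theta_j-\theta_l)q_k(t)^2,\qquad\{j,k,l\}=\{1,2,3\}.$$
It is defined over $K(t)$.

The first two theorems give the equations. The last two, which are our main results, give the families.

\begin{theorem}\label{curve}
The curve $X_E(16)$ is the smooth projective model of
\begin{equation}\label{eqX}
v^2=q(t),\qquad w^2=2v\,N(t-\theta+v),
\end{equation}
where $t$ is a scalar and $v,w$ are variables in $L$. The forgetful maps to $X_E(8)$ and $X_E(4)$ are given by $(t,v)$ and by $t$. The solutions with $N(v)\ne0$ are the non-cuspidal points with $t\ne\infty$, and the elliptic curve attached to such a point is $E_t$.
\end{theorem}

For $a,b\in K^*$, let $u_1,u_2,u_3$ be the roots of $x^3-abx^2+ab^2x-ab^2$, and put
$$E_{a,b}:\ y^2=\prod_j(x-u_j^8),\qquad F_{a,b}:\ y^2=\prod_j(x+u_j^{-8}).$$

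\begin{theorem}\label{surface}
Put $s=ab-3$ and $M=ab(a-2)(b-2)-1$. Then $Z_{16,1}$ is birational over $\Q$ to the surface in $\mathbb A^4_{a,b,R,T}$ given by
\begin{align}
R^2&=2(M+2s)^2-(s^2-M)^2,\label{eqR}\\
T^2&=MR(R+M-4).\label{eqT}
\end{align}
The point $(a,b,R,T)$ corresponds to the pair $E_{a,b},F_{a,b}$. The quotient of $Z_{16,1}$ by the involution $(E,F,\phi)\mapsto(F,E,\phi^{-1})$ is rational over $\Q$.
\end{theorem}

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] There is a pair of non-isogenous, directly $16$-congruent elliptic curves over the rational function field $\Q(\sqrt{-2})(z)$, both with non-constant $j$-invariant.
\item[(ii)] Let $K$ be a number field. Suppose that $K$ contains one of $\sqrt{-1},\sqrt2,\sqrt{-2}$, or that $y^2=x^3+1$ has positive rank over $K$. Then there are infinitely many pairs of non-isogenous, directly $16$-congruent elliptic curves over $K$. In particular this holds for a positive proportion of quadratic fields, ordered by discriminant.
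\end{enumerate}
\end{theorem}

\begin{theorem}\label{overQ}
\begin{enumerate}
\item[(i)] There are infinitely many pairs of non-isogenous elliptic curves $E,F$ over $\Q$ with an isomorphism $\phi:E[16]\to F[16]$ which respects the Weil pairing, is defined over $\Q(\sqrt{-1})$, and has Galois conjugate $9\phi$.
\item[(ii)] There are infinitely many quadruples of pairwise non-isogenous elliptic curves over $\Q$ which are $8$-congruent to one another.
\end{enumerate}
\end{theorem}

\begin{remark}
The first hypothesis of Theorem \ref{main}(ii) says exactly that the mod $16$ cyclotomic character of $K$ is not surjective. We have not been able to decide whether the conclusion holds for $K=\Q$, and we give no non-isogenous $16$-congruent pair over $\Q$. Theorem \ref{overQ}(i) is the closest we come. At level $16$ we treat only direct congruences.
\end{remark}

Section 2 describes the function field of $X(16)$ over $\C$, and Section 3 descends it to $K$. The first equation in \eqref{eqX} is Chen's model of $X_E(8)$ in rescaled coordinates. The idea of fixing the twist by the tautological point $(E,\mathrm{id})$ is also taken from [C]. We prove Theorem \ref{surface} in Section 4 and construct the families in Sections 5 and 6.

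\section{The Modular Curve $X(16)$}

In this section $K=\C$. Put $d_1=\theta_2-\theta_3$, and define $d_2,d_3$ cyclically. An elliptic curve $y^2=\prod(x-\theta'_j)$ with ordered roots determines a point $(c_1:c_2:c_3)$, where $c_1=(\theta_2'-\theta_3')/d_1$ and so on. This identifies $X(2)$ with the line $\sum d_jc_j=0$. The cusps are given by $c_j=0$, and $E$ is the point $(1:1:1)$.

The cover $X(4)\to X(2)$ has group $(\Z/2\Z)^2$ and is unramified outside the three cusps. There is only one such cover. So $X(4)$ is the conic $\sum d_jq_j^2=0$, with $c_j=q_j^2$.

Write $x_j=t-\theta_j$. Then $q_1(t)=x_1x_2+x_1x_3-x_2x_3$, and similarly for the other indices. Hence for $i\ne j$
\begin{equation}\label{qid}
q_i(t)+q_j(t)=2x_ix_j,\qquad q_i(t)^2-q_j(t)^2=-4f(t)(\theta_i-\theta_j).
\end{equation}
The second identity gives $\sum d_jq_j(t)^2=0$, so the quadratics $q_j(t)$ parametrise the conic. We take $t$ as the coordinate on $X(4)$. Its six cusps fall into three pairs according to their images in $X(2)$, and the $j$-th pair consists of the two zeros of $q_j(t)$.

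\begin{lemma}\label{kummer}
Let $h$ be a non-zero rational function on $X(4)$ whose order at every non-cuspidal point is divisible by $4$. Suppose there is $\epsilon\in\{0,2\}$ such that, in each of the three pairs, the orders of $h$ at the two cusps differ by $\epsilon$ modulo $4$. Then $h$ is a fourth power in $\C(X(16))$.
\end{lemma}

\begin{proof}
The map $1+4A\mapsto A$ identifies $\Gamma(4)/\Gamma(16)$ with the additive group of trace zero matrices over $\Z/4\Z$. The pairs of cusps are represented by the vectors
$$(1,0),(1,2);\qquad(0,1),(2,1);\qquad(1,1),(1,-1).$$
The stabiliser in $\Gamma(4)$ of the cusp $(x,y)$ is generated by $1+4A_{x,y}$, where
$$A_{x,y}=\begin{pmatrix}-xy&x^2\\-y^2&xy\end{pmatrix}.$$
These parabolic elements, for all coprime $x,y$, generate $\Gamma(4)$, because $\Gamma(4)$ is torsion free of genus $0$.

Let $\alpha,\gamma,\delta$ be the orders of $h$ at $(1,0),(0,1),(1,1)$, and put $\beta=\delta-\alpha-\gamma$. The divisor of $h$ has degree $0$, so $2\beta\equiv\epsilon\pmod4$. It follows that at each of the six cusps the order of $h$ is congruent to $Q(x,y)=\alpha x^2+\beta xy+\gamma y^2$ modulo $4$.

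A fourth root of $h$ is a meromorphic function on the upper half plane. It transforms under $\Gamma(4)$ by the character which sends $1+4A_{x,y}$ to $i^{Q(x,y)}$. Since $Q(x,y)$ is a linear form in the entries of $A_{x,y}$, this character is trivial on $\Gamma(16)$.
\end{proof}

For $h=q_i/q_j$ this is the classical fact that the eighth roots of Legendre's $\lambda$ and of $1-\lambda$ have level $16$.

\begin{proposition}\label{field}
Let $v_j^2=q_j(t)$ and $w_j^2=2v_j\prod_i(x_i+v_i)$ for $j=1,2,3$. Then
$$\C(X(8))=\C(t,v_1,v_2,v_3),\qquad\C(X(16))=\C(t,v_1,v_2,v_3,w_1,w_2,w_3),$$
and these fields have degrees $8$ and $64$ over $\C(t)$.
\end{proposition}

\begin{proof}
Choose $\delta_j$ with $\delta_j^2=f'(\theta_j)$, so that $q_j=(x_j-\delta_j)(x_j+\delta_j)$. Put $\kappa=\prod_i(x_i+\delta_i)$ and $h_j=q_j\kappa^2$. The orders of $h_j$ are $(3,1)$ at the $j$-th pair of cusps, $(2,0)$ at the other two pairs, and $-8$ at $t=\infty$. By Lemma \ref{kummer}, each $h_j$ is a fourth power on $X(16)$.

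The same orders show that the $h_j$ generate a group $(\Z/4\Z)^3$ modulo fourth powers in $\C(t)$. Since $X(16)\to X(4)$ has degree $64$, their fourth roots generate $\C(X(16))$. The field $\C(X(8))$ is the largest subextension of exponent $2$, so it is generated by the $v_j$. Over it, $\C(X(16))$ is generated by the square roots of the $v_j\kappa$. Finally $x_i^2=v_i^2+\delta_i^2$ gives
$$(x_i+v_i+\delta_i)^2=2(x_i+v_i)(x_i+\delta_i),$$
so $\kappa$ and $2\prod_i(x_i+v_i)$ agree up to a square in $\C(X(8))$.
\end{proof}

Note that $(x_i+v_i)(x_i-v_i)=f'(\theta_i)\ne0$. So $x_i+v_i$ does not vanish when $t\neq\infty$.

\begin{lemma}\label{scalars}
The scalar matrix $5$ acts on $X(8)$ by $(t,v)\mapsto(t,-v)$. The scalar matrix $9$ acts on $X(16)$ by $(t,v,w)\mapsto(t,v,-w)$.
\end{lemma}

\begin{proof}
Let $n=4$ or $8$. Proposition \ref{field} obtains $X(2n)$ from $X(n)$ by adjoining three square roots. At a cusp $(x,y)$ above the $j$-th cusp of $X(2)$, the $j$-th radicand has a simple zero and the other two are units. So the generator $1+nA_{x,y}$ of inertia changes the sign of the $j$-th square root only. Since $A_{1,0}+A_{0,1}+A_{1,1}$ is the identity modulo $2$, the scalar $1+n$ changes all three signs.
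\end{proof}

\section{The Modular Curve $X_E(16)$}

To prove Theorem \ref{curve} we may replace $K$ by the field generated by the coefficients of $f$, and so assume $K\subset\C$.

\begin{lemma}\label{descent}
Let $X\to B$ and $X'\to B$ be finite morphisms of smooth projective geometrically connected curves over $K$, which become isomorphic Galois covers over $\C$. Let $o\in X(K)$ and $o'\in X'(K)$ lie over the same point of $B$, and suppose that this is not a branch point. Then there is a unique isomorphism of covers taking $o$ to $o'$, and it is defined over $K$.
\end{lemma}

\begin{proof}
The covering group acts simply transitively on the fibre, which gives existence and uniqueness over $\C$. By uniqueness the isomorphism is fixed by $\operatorname{Aut}(\C/K)$.
\end{proof}

The level four family is known [S], [F1]. We derive it in our coordinate.

\begin{lemma}\label{four}
The curve $X_E(4)$ is the $t$-line over $K$, with $(E,\mathrm{id})$ at $t=\infty$ and with universal curve $E_t$.
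\end{lemma}

\begin{proof}
The line $\sum d_jc_j=0$ has the $K$-form $B=\mathbb P(K+K\theta)\subset\mathbb P(L)$. Both $X_E(4)$ and the $t$-line map to $B$ over $K$. Lemma \ref{descent}, applied to the points $(E,\mathrm{id})$ and $t=\infty$, identifies them.

The roots of $E_t$ have differences $d_jq_j(t)^2$. So the universal curve, with its ordered $2$-torsion, is the quadratic twist of $E_t$ by some $c\in K(t)^*$. At most one $q_j(t)$ vanishes at any point, so $E_t$ is semistable at all finite $t$. After scaling $x$ by $t^4$, it reduces to $E$ at $t=\infty$.

The universal curve is also semistable everywhere. Indeed its $4$-torsion is unramified, which implies semistability by Raynaud's criterion [G, Proposition 4.7]. Hence $c$ has even order at every point, and we may take $c\in K^*$. At $t=\infty$ the twist of $E$ by $c$ is isomorphic to $E$, compatibly with the ordering of the roots. This forces $c$ to be a square.
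\end{proof}

We now prove Theorem \ref{curve}.

\begin{proof}
Let $X'$ be the smooth projective model of \eqref{eqX}. By Proposition \ref{field} it is geometrically connected, and over $\C$ it is isomorphic to $X_E(16)$ as a cover of the $t$-line. Put $v=t\bar v$ and $w=t^2\bar w$. At $t=\infty$ the equations become
$$\bar v^2=1,\qquad\bar w^2=2\bar v\,N(1+\bar v).$$
These have the simple solution $(\bar v,\bar w)=(1,4)$, which defines a point $o\in X'(K)$. Lemma \ref{descent} gives a $K$-isomorphism $X_E(16)\cong X'$ taking $(E,\mathrm{id})$ to $o$. The same argument applies to $X_E(8)$, and the two isomorphisms are compatible.

Where $N(q(t))\ne0$, both right hand sides in \eqref{eqX} are units. So over that part of the affine $t$-line the equations define a finite \'etale cover, which coincides with $X'$. The last assertion follows from Lemma \ref{four}.
\end{proof}

\begin{corollary}\label{crit}
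Let $t\in K$ satisfy $q(t)\in L^*$.
\begin{enumerate}
\item[(i)] Suppose that $q(t)=v^2$ and $2vN(t-\theta+v)=dw^2$, with $v,w\in L$ and $d\in K^*$. Then there is an isomorphism $\phi:E[16]\to E_t[16]$ respecting the Weil pairing such that, for $\sigma\in\operatorname{Gal}(\bar K/K)$, we have ${}^\sigma\phi=\phi$ if $\sigma$ fixes $\sqrt d$, and ${}^\sigma\phi=9\phi$ otherwise.
\item[(ii)] If $q(t)$ or $Dq(t)$ is a square in $L$, then $E_t$ is $8$-congruent to $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
The points of $X_E(16)$ above $t$ correspond, Galois equivariantly, to the lifts of the given isomorphism $E[4]\to E_t[4]$ which respect the Weil pairing. Part (i) follows by applying Lemma \ref{scalars} to the point $(t,v,\sqrt d\,w)$.

Part (ii) is due to Chen [C, Theorems 1.1 and 1.2], and we include a short proof. The first case is immediate. In the second, Lemma \ref{scalars} gives $\phi:E[8]\to E_t[8]$ with ${}^\sigma\phi=\phi$ or $5\phi$, according as $\sigma$ fixes $\sqrt D$ or not. Let $\omega$ be an automorphism of $E[2]$ of order $3$, and define $\psi(P)=P+\omega(4P)$ on $E[8]$. An odd permutation of the $\theta_j$ conjugates $\omega$ to $\omega^2=\omega+1$, and hence $\psi$ to $5\psi$. An even permutation fixes $\omega$. So $\phi\psi$ is Galois equivariant.
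\end{proof}

\section{The Modular Diagonal Surface}

We keep the notation $s,M$ of Theorem \ref{surface}.

\begin{proposition}\label{pair}
Let $a,b\in K^*$ be such that $u_1^8,u_2^8,u_3^8$ are distinct, and let $R\in K$ satisfy \eqref{eqR}. Put
$$d=MR(R+M-4).$$
Then $d\ne0$, and there is an isomorphism $\phi:E_{a,b}[16]\to F_{a,b}[16]$ with the properties in Corollary \ref{crit}(i). In particular, if $d$ is a square in $K$, then $E_{a,b}$ and $F_{a,b}$ are directly $16$-congruent.
\end{proposition}

\begin{proof}
Put $\gamma_1=u_2/u_3+u_3/u_2$, and define $\gamma_2,\gamma_3$ cyclically. These satisfy the identity $\sum\gamma_j^2=\gamma_1\gamma_2\gamma_3+4$. In terms of the elementary symmetric functions $e_1=ab$ and $e_2=e_3=ab^2$ of the $u_j$, we have
$$\sum\gamma_j=\frac{e_1e_2}{e_3}-3=s,\qquad\prod\gamma_j=\frac{(e_1^2-2e_2)(e_2^2-2e_1e_3)}{e_3^2}-1=M.$$
So the $\gamma_j$ are the roots of $X^3-sX^2+\frac12(s^2-M-4)X-M$.

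Put $C_j=\gamma_j^2-2$, so that $C_1=(u_2^4+u_3^4)/(u_2u_3)^2$. Evaluating the last cubic at $\pm\sqrt2$ and using \eqref{eqR} gives $\prod C_j=R^2/2$. Also $\sum C_j=M-2$. The $C_j$ satisfy the same identity as the $\gamma_j$, so $4\sum_{i<j}C_iC_j=2M^2-8M-R^2$. Therefore
\begin{equation}\label{prod}
\prod_j(R+2C_j)=2MR(R+M-4)=2d.
\end{equation}

Now take $E=E_{a,b}$, so that $L=K[u]$ and $\theta=u^8$. Since $\sum d_j\theta_j=0$, the point $(u_1^4:u_2^4:u_3^4)$ lies on the conic of Section 2. It is not $(1:1:1)$. Hence $u^4=\lambda q(t)$ for unique $t$ and $\lambda\ne0$, and by uniqueness both lie in $K$. By \eqref{qid},
$$e_3^4R^2=2\prod_{i<j}(u_i^4+u_j^4)=16\lambda^3f(t)^2.$$
This is non-zero because the $u_j^8$ are distinct. So $\mu=e_3^2R/(4\lambda f(t))$ satisfies $\mu^2=\lambda$, and $v=u^2/\mu$ satisfies $v^2=q(t)$. Using \eqref{qid} again,
\begin{equation}\label{ratio}
\frac{2C_1}{R}=\frac{2u_1^2(u_2^4+u_3^4)}{e_3^2R}=\frac{4\lambda u_1^2x_2x_3}{4\lambda\mu f(t)}=\frac{v_1}{x_1},
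\end{equation}
and likewise for the other indices. So \eqref{prod} gives $N(t-\theta+v)=2df(t)/R^3$. This norm is non-zero, so $d\neq0$, and
\begin{equation}\label{wformula}
2vN(t-\theta+v)=d\Big(\frac{e_3u}{\lambda R}\Big)^2.
\end{equation}

Finally, the roots of $E_t$ have differences $d_ju_j^8/\lambda^2$, and those of $F_{a,b}$ have differences $d_ju_j^8/e_3^8$. So $E_t\cong F_{a,b}$ over $K$, and Corollary \ref{crit}(i) applies.
\end{proof}

We now prove Theorem \ref{surface}.

\begin{proof}
By \eqref{wformula}, setting $w=Te_3u/(\lambda R)$ defines a rational map over $\Q$ from the surface \eqref{eqR}, \eqref{eqT} to $Z_{16,1}$. We show that it is generically bijective over $\C$.

A change of variable $x\mapsto cx+c'$ on $E$ induces $(t,v,w)\mapsto(ct+c',cv,c^2w)$, since this substitution preserves \eqref{eqX} and the point $o$. So a general point of $Z_{16,1}$ determines the unordered triple $w_1,w_2,w_3$ up to scaling. Its elementary symmetric functions are non-zero, because this holds at $o$. Let $u$ be the unique multiple of $w$ with $e_2=e_3$. This determines $a$ and $b$.

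Now $u^8$ is a multiple of $q(t)^2$, which by \eqref{qid} is a non-constant affine function of $\theta$. So after a change of variable $E=E_{a,b}$. Exactly four points of $X_E(16)$ have $w$ proportional to $u$: the value of $t$ is determined, then $v$ up to sign, and then $w$ up to sign. They are the images of the four choices of $(R,T)$. Hence the map is birational.

To identify the involution, we pass to the irreducible cover of $Z_{16,1}$ on which the $2$-torsion points are ordered. The involution fixes the curve of points $(E,E,\mathrm{id})$ pointwise. Along this curve $u_i/u_j=1$ and $M=8$, while $R=4$ by \eqref{ratio}, and so $T^2=256$.

The involution inverts $(u_i/u_j)^8=c_i/c_j$. So it inverts $u_i/u_j$ up to a root of unity, and restriction to the fixed curve shows that the root of unity is $1$. It therefore exchanges $a=e_1^2/e_2$ and $b=e_2^2/(e_1e_3)$. By the same reasoning it fixes $R$, and then $T$.

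Since $ab$ and $a+b$ are rational functions of $s$ and $M$, the quotient is the surface \eqref{eqR}, \eqref{eqT} in the variables $s,M,R,T$. We parametrise \eqref{eqR} by
$$(R:s^2-M:M+2s)=(k^2+2k-1:1+2k-k^2:k^2+1).$$
The last two entries on the left have sum $s(s+2)$, so
\begin{equation}\label{kpar}
M=\frac{(k^2+1)s(s+2)}{2(k+1)}-2s,\qquad R=\frac{(k^2+2k-1)s(s+2)}{2(k+1)}.
\end{equation}
It follows that
\begin{equation}\label{kfac}
R+M-4=(s+2)(ks-2).
\end{equation}
With $y=2(k+1)T/\big(s(s+2)(ks-2)\big)$, equation \eqref{eqT} becomes
$$y^2(ks-2)=(k^2+2k-1)\big((k^2+1)s+2k^2-4k-2\big).$$
This is linear in $s$, so the quotient has function field $\Q(k,y)$.
\end{proof}

\section{Curves Of Genus Zero And One}

We begin with two lemmas which rule out isogenies. Both rest on the fact that integrality of the $j$-invariant at a place is invariant under isogeny.

\begin{lemma}\label{pole}
Consider a discrete valuation of residue characteristic different from $2$. Suppose that $a$ has a pole, and that $b$ is integral with residue $b_0$ satisfying $b_0-2\notin\{0,\pm2,\pm\sqrt2\}$. Then the $u_j^8$ are distinct, $j(E_{a,b})$ has a pole, and $j(F_{a,b})$ does not.
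\end{lemma}

\begin{proof}
One root, say $u_1$, has a pole. The other two reduce to the roots of $x^2-b_0x+b_0$, which are non-zero. Their ratio $\rho$ satisfies $\rho+\rho^{-1}=b_0-2$, so $\rho^8\ne1$. Thus the $u_j^{-8}$ are integral with distinct residues, and $F_{a,b}$ has good reduction. On the other hand, the Legendre parameter $(u_1^8-u_2^8)/(u_3^8-u_2^8)$ of $E_{a,b}$ has a pole.
\end{proof}

\begin{lemma}\label{special}
Let $C$ be a smooth projective curve of genus $0$ or $1$ over a number field $K$, with $C(K)$ infinite. Let $j,j'\in K(C)$, and suppose that some $Q\in C(\bar K)$ is a pole of $j$ but not of $j'$. Then $j(P)$ and $j'(P)$ are the invariants of non-isogenous curves for infinitely many $P\in C(K)$. In genus $1$ this holds for all but finitely many $P$.
\end{lemma}

\begin{proof}
Let $K'=K(Q)$. Choose a finite set $S$ of primes of $K'$ outside which $C$, $j$ and $j'$ have good reduction and $j'(Q)$ is integral. If $P\equiv Q$ modulo a prime $\mathfrak p\notin S$, then $j'(P)$ is integral at $\mathfrak p$ and $j(P)$ is not.

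In genus $0$, choose $\mathfrak p\notin S$ of degree one over $K$. Then infinitely many points of $C(K)=\mathbb P^1(K)$ are congruent to $Q$ modulo $\mathfrak p$. In genus $1$, the points for which there is no such $\mathfrak p$ are $S$-integral points of $C\setminus\{Q\}$. They are finite in number by Siegel's theorem [AEC, IX.3].
\end{proof}

We will also use the standard fact that a genus one curve $y^2=x^4+c_3x^3+c_2x^2+c_1x+c_0$ is birational to
\begin{equation}\label{jac}
Y^2=X^3+c_2X^2+(c_1c_3-4c_0)X+c_1^2+c_0c_3^2-4c_0c_2.
\end{equation}
To see this, substitute $y=x^2+(c_3x-X)/2$ and take the discriminant in $x$.

The identities in the next three proofs are between rational functions of one variable $r$, and each is checked by clearing denominators. We write $d=MR(R+M-4)$ as before.

\begin{proposition}\label{famA}
Let $\e=\sqrt{-2}$ and
$$a=\frac{(r+1)^2}{2r},\qquad b=\frac{r+3}{r+1},\qquad\text{where}\quad r=-1-\e-\frac{4\big((2+\e)z+4+\e\big)}{z^2-2+\e}.$$
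Then $E_{a,b}$ and $F_{a,b}$ are non-isogenous and directly $16$-congruent over $\Q(\e)(z)$, and both have non-constant $j$-invariant. They specialise to infinitely many non-isogenous, directly $16$-congruent pairs over $\Q(\e)$.
\end{proposition}

\begin{proof}
We have
$$s=\frac{r^2-2r+3}{2r},\qquad M=-\frac{(r-1)^3(r+3)}{4r^2}-1=\frac{s(1-2r-r^2)}{2r}.$$
Hence $M+2s=s(1+2r-r^2)/(2r)$ and $s^2-M=s(r^2+1)/r$. So the right hand side of \eqref{eqR} is $-2M^2$, and we take $R=\e M$. Then
$$d=\e M^2\big((1+\e)M-4\big)=\Big(\frac{M(r+1+\e)}{2r}\Big)^2\Big((2-\e)(r-1-\e)^2-4\e\Big).$$
The conic $Y^2=(2-\e)(r-1-\e)^2-4\e$ has the point $(r,Y)=(-1-\e,\,4+2\e)$. The line of slope $z$ through this point meets the conic again at the stated value of $r$. So $d$ is a square in $\Q(\e)(z)$.

At $r=\infty$ the function $a$ has a pole and $b=1$. So Lemma \ref{pole} applies, and the curves are non-isogenous with $j(E_{a,b})$ non-constant. Proposition \ref{pair} gives the congruence, both generically and for all but finitely many values of $z$.

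If $j(F_{a,b})$ were constant, the congruence would give a non-constant map $\mathbb P^1\to X(16)$ over $\C$. This is impossible because $X(16)$ has positive genus. The last assertion follows from Lemma \ref{special}.
\end{proof}

\begin{proposition}\label{famB}
Put $G=r^2-r+1$ and $B=2r^3-4r^2+5r-2$, and let
$$a=\frac{G(2r^2+1)}{rB},\qquad b=\frac{r^2}{G}.$$
Then for infinitely many $r\in\Q$ the pair $E_{a,b},F_{a,b}$ has the properties in Theorem \ref{overQ}(i).
\end{proposition}

\begin{proof}
Put $H=2r^2-2r+1$ and $J=2r^2-4r+3$. Then
$$s=-\frac{2(r-1)J}{B},\qquad s+2=\frac{2H}{B},\qquad M=-\frac{2J(rB+1)}{GB^2}.$$
Equations \eqref{kpar} hold with $k=(2r^2-3r+3)/(r-1)$ and $R=HM$, so \eqref{eqR} holds. Moreover $ks-2=-2\Phi(r)/B$, where
$$\Phi(r)=4r^4-12r^3+20r^2-16r+7.$$
By \eqref{kfac}, $d=-(2HM/B)^2\,\Phi(r)$. So $\Q(\sqrt d)=\Q(\sqrt{-1})$ for all but finitely many $r\in\Q$ at which $\Phi(r)$ is a square.

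With $m=2r$ we have $4\Phi=m^4-6m^3+20m^2-32m+28$. By \eqref{jac}, the curve $y^2=\Phi(r)$ is birational to
$$Y^2=X^3+20X^2+80X-208.$$
The double of the point $(-11,1)$ has $X=17/4$. So this point has infinite order by the Nagell--Lutz theorem.

The cubic $B$ is irreducible over $\Q$, and $a$ has a pole at each of its roots $r_0$. The value $b(r_0)$ is irrational, since otherwise $r_0$ would satisfy an equation of degree at most $2$. So $b(r_0)$ has degree $3$ over $\Q$, and Lemma \ref{pole} applies. We conclude by Lemma \ref{special} and Proposition \ref{pair}.
\end{proof}

\begin{proposition}\label{famC}
Let $K$ be a number field over which $y^2=x^3+1$ has positive rank, and let
$$a=\frac{3r^2-2r+1}{r^2(r^3-r+2)},\qquad b=\frac{r^3(r^2-2r+3)}{2r^3-r^2+1}.$$
Then $E_{a,b}$ and $F_{a,b}$ are non-isogenous and directly $16$-congruent over $K$ for infinitely many $r\in K$.
\end{proposition}

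\begin{proof}
Put $h=r+1/r$, and this time let
$$B=2h^3-h^2-8h+8,\qquad J=(3h^2-8)(h^4-2h^3-h^2+8h-8).$$
Then $ab=(3h^2-8h+8)/B$ and $a+b=h(h^4-2h^3-3h^2+12h-8)/B$. Hence
$$s=-\frac{2(h-1)(3h^2-8)}{B},\qquad s+2=-\frac{2h^2(h-2)}{B},\qquad M=-\frac{2(h-2)J}{B^2}.$$
Equations \eqref{kpar} hold with $k=-(h^2+h-4)/(h^2-h)$ and $R=2hJ/B^2$. Moreover $ks-2=2(h^2-4)(h^2+4h-8)/(hB)$. By \eqref{kfac},
$$d=\Big(\frac{4h(h-2)J}{B^3}\Big)^2(h^2-4)(h^2+4h-8).$$
Since $h^2-4=(r-1/r)^2$, the function $d$ is a square on the curve
$$y^2=r^2(h^2+4h-8)=r^4+4r^3-6r^2+4r+1.$$
By \eqref{jac} this curve is birational over $\Q$ to $Y^2=(X-2)^3+64$, and hence to $y^2=x^3+1$.

At a root $r_0$ of the irreducible cubic $r^3-r+2$, the function $a$ has a pole and $b-2=-r_0$. So Lemma \ref{pole} applies, and we conclude by Lemma \ref{special} and Proposition \ref{pair}.
\end{proof}

We now prove Theorems \ref{main} and \ref{overQ}(i).

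\begin{proof}
In each of the three families $j(E_{a,b})$ is non-constant. So infinitely many values of $r$ give infinitely many pairs of $j$-invariants.

Proposition \ref{famA} gives Theorem \ref{main}(i), and also part (ii) when $\sqrt{-2}\in K$. Proposition \ref{famB} gives Theorem \ref{overQ}(i), and hence Theorem \ref{main}(ii) when $\sqrt{-1}\in K$.

Proposition \ref{famC} covers the fields over which $y^2=x^3+1$ has positive rank. These include all fields containing $\sqrt2$. Indeed the twist $y^2=x^3+8$ has the point $(1,3)$, which has infinite order because its double has $x=-7/4$.

Finally, Kriz and Li [KL] proved that if an elliptic curve over $\Q$ has a rational $3$-isogeny, then a positive proportion of its quadratic twists have analytic rank $1$, and hence rank $1$. This applies to $y^2=x^3+1$.
\end{proof}

\begin{remark}
None of the three curves gives infinitely many $\Q$-rational points of $Z_{16,1}$. The first requires $\sqrt{-2}$. The second is $y^2=-\Phi(r)$, which has no real points. The third has rank $0$ over $\Q$.
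\end{remark}

\begin{example}
In Proposition \ref{famB} take $r=9/8$. Then $\Phi(r)=(61/32)^2$, $a=8249/3249$ and $b=81/73$. Lemma \ref{pole} at the prime $19$ shows that $E=E_{a,b}$ and $F=F_{a,b}$ are non-isogenous. Their traces of Frobenius at some primes of good reduction are as follows.
\begin{center}
\begin{tabular}{|c|r|r|r|r|r|}
\hline
$p$&$5$&$7$&$13$&$23$&$29$\\ \hline
$a_p(E)$&$-1$&$3$&$-1$&$4$&$-8$\\ \hline
$a_p(F)$&$-1$&$-5$&$-1$&$4$&$8$\\ \hline
\end{tabular}
\end{center}
Modulo $16$ we have $a_p(F)\equiv a_p(E)$ when $p\equiv1\pmod4$, and $a_p(F)\equiv9a_p(E)$ when $p\equiv3\pmod4$, as the proposition predicts.
\end{example}

\section{Quadruples Of $8$-Congruent Curves}

Halberstadt and Kraus [HK] constructed infinite families of several mutually $7$-congruent curves. To do the same at level $8$, we choose $E$ so that $q(t)$ is a rational multiple of a square for three different values of $t$. We now prove Theorem \ref{overQ}(ii).

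\begin{proof}
Let $\xi_1,\xi_2,\xi_3$ be the roots of $g(x)=(x+r)(x^2+21)+80$. The discriminant of $g$ is $-4\Psi(r)$, where
$$\Psi(r)=21r^4+80r^3+882r^2+15120r+52461.$$
Let $E:y^2=f(x)$, with
$$f(x)=\prod_j(x-\xi_j^2)=x(x+21)^2-(rx+21r+80)^2.$$
Since $\prod_{i<j}(\xi_i+\xi_j)=g(-r)=80$, we have $D=-160^2\,\Psi(r)$. When this is non-zero, $L$ is generated by a root $\xi$ of $g$, and $\theta=\xi^2$. The relations
\begin{align*}
\xi^4&=(r^2-21)\xi^2-80\xi+r(21r+80),\\
f'(\theta)&=3\xi^4+(84-2r^2)\xi^2+441-2r(21r+80)
\end{align*}
give $q(t)=-2(t+21)\xi^2+160\xi+t^2-441$. In particular
$$q(-29)=16(\xi+5)^2,\qquad q(19)=-80(\xi-1)^2,\qquad q(-11)=-20(\xi-4)^2.$$
Suppose that $\Psi(r)$ is $5$ times a non-zero square, and that none of $-5,1,4$ is a root of $g$. Then $D$ is $-5$ times a square. By Corollary \ref{crit}(ii), the curves $E$, $E_{-29}$, $E_{19}$ and $E_{-11}$ are $8$-congruent to one another.

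Next we show that there are infinitely many such $r\in\Q$. We have
$$\Psi\Big(-3+\frac{90}{m}\Big)=\frac{5\cdot54^2}{m^4}\big(m^4+60m^3+720m^2-8600m+94500\big).$$
By \eqref{jac}, with $X=4x+180$ and $Y=8y$, the curve $5y^2=\Psi(r)$ is birational over $\Q$ to
$$y^2=(x-5)(x-80)(x+400).$$
This curve has the point $(1449,\,38\cdot37\cdot43)$, and its discriminant is divisible only by the primes $2,3,5$. So the point has infinite order by the Nagell--Lutz theorem.

It remains to exclude isogenies. The numbers $-5,1,4$ are roots of $g$ exactly when $r=75/23$, $-51/11$, $-228/37$ respectively. These values are distinct. None of them is a root of $\Psi$, because their denominators do not divide $21$. At each of them, exactly one of the three root differences $d_jq_j(t)^2$ of the corresponding curve $E_t$ vanishes. So the $j$-invariant of that curve has a pole there, while the other three curves have good reduction. Applying Lemma \ref{special} to each of the six pairs shows that all but finitely many of the quadruples are pairwise non-isogenous.
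\end{proof}

\end{document}
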